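\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title[Isotrivial varieties of minimal rational tangents]
{Flatness of isotrivial varieties of minimal rational tangents by a first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

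\begin{abstract}
We give a short proof of Hwang's theorem that minimal rational curves
with $Z$-isotrivial varieties of minimal rational tangents are locally
equivalent to the flat model, under certain conditions on $Z$. The
theory of characteristic connections is replaced by a first variation
formula, applied to a vector field $J$ along a rational curve and to
$J/t$. Fu and Hwang repaired a gap in the original proof by adding a
hypothesis. We prove the repaired theorem in full, and we show by an
example that the statement first printed is false.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and all maps and forms are holomorphic. Let
$X$ be a uniruled projective manifold of dimension $n \geq 3$. Let $\sK$
be a {\em family of minimal rational curves} on $X$, that is, an
irreducible component of the space of rational curves whose members
through a general point $x$ form a non-empty projective variety. Their
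tangent directions at $x$ make up the {\em variety of minimal rational
tangents} $\sC_x \subset \BP T_x(X)$.

Two triples $(X,\sK,x)$ and $(X',\sK',x')$ are {\em equivalent} if some
biholomorphism $U \to U'$ between neighborhoods of $x$ and $x'$ matches
the curves $C \cap U$, $C \in \sK$, with the curves $C' \cap U'$,
$C' \in \sK'$. Since a member may pass through $U$ several times, we
understand this branch by branch.

Fix an $n$-dimensional vector space $V$ and a subvariety
$Z \subset \BP V$ which is irreducible, non-singular and not linear.
Write $\hat Z \subset V \setminus 0$ for the punctured cone over $Z$ and
$T_u \subset V$ for its tangent space at $u$. We call $(u,v)$ a
{\em tangent pair} if $u \in \hat Z$ and $v \in T_u$. The family $\sK$
is {\em $Z$-isotrivial} if, for general $x$, some linear isomorphism
$T_x(X) \to V$ takes $\sC_x$ to $Z$.

\begin{example}[{\cite[Example 1.7]{Hw10}}]\label{flat}
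Regard $\BP V$ as the hyperplane at infinity of $\BP(V \oplus \C)$ and
blow up $Z$. The lines meeting $Z$ give a $Z$-isotrivial family of
minimal rational curves on the blow-up, called the {\em flat model}. On
the open subset $V$, its members are the affine lines with direction in
$Z$.
\end{example}

\begin{question}
For which $Z$ is every $Z$-isotrivial family equivalent to the flat
model at a general point?
\end{question}

Mok \cite{Mo} proved this property for the varieties of minimal rational
tangents of irreducible compact Hermitian symmetric spaces. Hwang
\cite[Theorem 1.11]{Hw10} stated it under the following conditions,
where $\ad$ stands for traceless endomorphisms.
\begin{enumerate}
\item[(1)] $Z$ is non-degenerate and linearly normal:
$H^0(Z,\sO(1)) = V^*$.
\item[(2)] The vectors $u \wedge v$, for tangent pairs $(u,v)$, span
$\wedge^2 V$.
\item[(3)] $H^0(Z, T(Z) \otimes \sO(1)) = 0$ and
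$H^0(Z, \ad(T(Z)) \otimes \sO(1)) = 0$.
\end{enumerate}
Later Fu and Hwang \cite[end of Section 3]{FH} pointed out an error in
the proof of \cite[Proposition 5.7]{Hw10}. They corrected the theorem by
adding the condition
\begin{enumerate}
\item[(4)] $H^0(Z, T^*(Z) \otimes \sO(1)) = 0$.
\end{enumerate}
Conditions (2) and (4) enter only through the following consequence,
written $\Xi'_Z = 0$ in \cite{FH}.
\begin{enumerate}
\item[($2'$)] If $\tau \in \Hom(\wedge^2 V, V)$ satisfies
$\tau(u,v) \in \C u$ for all tangent pairs, then $\tau = 0$.
\end{enumerate}
Our purpose is to give a short proof of the corrected theorem.

\begin{theorem}[Hwang, Fu--Hwang]\label{main}
Suppose that $Z$ satisfies {\rm (1)--(4)} or, more generally,
{\rm (1)}, $(2')$ and {\rm (3)}. If $\sK$ is a $Z$-isotrivial family of
minimal rational curves on $X$, then $(X,\sK,x)$ is equivalent to the
flat model for general $x \in X$.
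\end{theorem}

For complete intersections, and in particular for the hypersurfaces of
\cite{Hw10}, conditions (1)--(3) suffice. Indeed $(2')$ then fails only
for the plane conic \cite[Theorem 3.2]{FH}, which violates (3).

For arbitrary $Z$ we do not prove the conclusion under (1)--(3) alone,
because that statement is false. We know of no earlier counterexample.

\begin{theorem}\label{counter}
Let $Z$ be the image of a non-singular sextic curve in $\BP^2$, or of a
non-singular sextic surface in $\BP^3$, under the second Veronese
embedding. Then $Z$ satisfies {\rm (1)--(3)}, and there is a
$Z$-isotrivial family of minimal rational curves on a projective
manifold which is nowhere equivalent to the flat model.
\end{theorem}

Let us compare our proof of Theorem \ref{main} with the earlier ones.
Choose a $V$-valued coframe $\omega$ taking each $\sC_x$ to $Z$, and
regard $d\omega$ as a function $\sigma$ with values in
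$\Hom(\wedge^2V,V)$. The main task is to show that
$\sigma(u,v) \in T_u$ for all tangent pairs. In \cite{Hw10}, and in the
shorter account \cite[Section 2]{FH}, one lifts $\omega$ to the tangent
bundle and computes a double Lie bracket with its geodesic flow. One
also needs three results of Hwang and Mok \cite{HM99,HM04}: the tangent
map is birational, minimal rational curves define a characteristic
connection, and a map preserving the varieties $\sC_x$ preserves the
curves. The later extensions to larger structure groups \cite{HL} and to
plane curves of low degree \cite{Kr} also work with characteristic
connections.

We use neither the lifted coframe nor these three results. Instead we
observe that every global vector field $J$ along a minimal rational
curve satisfies one first-order relation. If $J$ vanishes at $t=0$, then
$J/t$ is again global. Comparing the two relations gives an equation for
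the acceleration of the curve. This equation shows at once that
$\sigma(u,v) \in T_u$ and that the curves have constant direction with
respect to $\omega$. The results we quote are the general facts (A),
(B), (C) of Section \ref{s.var}, which also underlie the results of
Hwang and Mok.

Several ideas are borrowed. The coframe, Lemma \ref{algebra} and the
integration in Section \ref{s.proof} are from \cite{Hw10}, and Lemma
\ref{24} is from \cite{FH}; we include the proofs. Proposition
\ref{key} is a coframe version of the characteristic property of Hwang
and Mok, and recovering the curves from the cones through the Gauss map
is their idea. For $n=3$, the same equation describes the characteristic
line field in \cite{Kr}. Theorem \ref{counter} combines the blow-up of
Example \ref{flat} with an invariant cone structure on a Lie group, of
the kind that occurs on group compactifications \cite{BF,HL}.

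\section{Variation of minimal rational curves in an adapted coframe}
\label{s.var}

Let $t$ be the affine coordinate on $\BP^1$. For $x \in X$, let $H_x$ be
the space of morphisms $f: \BP^1 \to X$ with $f(0)=x$ which are
birational onto a member of $\sK$. The following hold for all $x$ in a
dense Zariski open subset $X^\circ \subset X$.
\begin{enumerate}
\item[(A)] \cite[II.1--II.3]{Ko} Every $f \in H_x$ is free. Consequently
every section of $f^*T(X)$ equals $\partial_s f_s|_{s=0}$ for a
deformation $f_s$ of $f$ through parametrized members of $\sK$, and
$H_x$ is non-singular of pure dimension. By minimality, the quotient
$H_x/{\rm Aut}(\BP^1,0)$ is projective.
\item[(B)] \cite[Theorems 3.3 and 3.4]{Ke} Every $f \in H_x$ has
$f'(0) \neq 0$, and $f \mapsto [f'(0)]$ induces a finite morphism from
this quotient onto $\sC_x$.
\end{enumerate}
The second fundamental form $\II_u: \Sym^2 T_u \to V/T_u$ of $\hat Z$ is
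defined by
\[
\II_{u(0)}(u'(0), q(0)) = q'(0) \bmod T_{u(0)}
\]
for arcs $u(t) \in \hat Z$ and $q(t) \in T_{u(t)}$. We recall a
classical fact.
\begin{enumerate}
\item[(C)] \cite[Theorem 3.4.2]{IL} As $Z$ is non-singular and not
linear, its Gauss map is generically finite. Equivalently, $\II_u$ has
null space $\C u$ for general $u \in \hat Z$.
\end{enumerate}

From now on $\sK$ is $Z$-isotrivial.

\begin{definition}
An {\em adapted coframe} on an open subset $M \subset X^\circ$ is a
$V$-valued 1-form $\omega$ such that each $\omega_x: T_x(X) \to V$ is an
isomorphism taking $\sC_x$ to $Z$. Its {\em structure function}
$\sigma: M \to \Hom(\wedge^2V,V)$ is given by
$d\omega(\xi,\xi') = \sigma(\omega(\xi),\omega(\xi'))$.
\end{definition}

The isomorphisms $T_x(X) \to V$ taking $\sC_x$ to $Z$ form a
constructible subset of the frame bundle which dominates $X$. By generic
smoothness, a general point has a Euclidean neighborhood $M$ with an
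adapted coframe $\omega$. Fix these. For $x \in M$ and $f \in H_x$, put
\[
u_f(t) := \omega(f'(t)) \in \hat Z \qquad (t \mbox{ near } 0).
\]
Near $t=0$ we use $\omega$ to view sections of $f^*T(X)$ as $V$-valued
functions, and we evaluate $\sigma$ at $f(t)$.

\begin{proposition}\label{key}
For each $x \in M$ there is a dense Zariski open subset
$Z^\circ \subset Z$ such that, if $f \in H_x$ and $u=u_f$ has
$[u(0)] \in Z^\circ$, then
\[
\II_{u(0)}(u'(0),v) = \sigma_x(u(0),v) \bmod T_{u(0)}
\qquad \mbox{for all } v \in T_{u(0)}.
\]
\end{proposition}

\begin{proof}
By (A), any global section $J$ of $f^*T(X)$ comes from a deformation
$f_s$. Pull $d\omega$ back by $(s,t) \mapsto f_s(t)$ and evaluate it on
$(\partial_t,\partial_s)$. Since $u_{f_s}(t)$ stays in $\hat Z$, we get
\begin{equation}\label{variation}
J' - \sigma(u,J) = \partial_s u_{f_s}(t)|_{s=0} \in T_{u(t)}.
\end{equation}

By generic smoothness, we can choose $Z^\circ$ so that the map
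$H_x \to \hat Z$, $f \mapsto u_f(0)$, is a submersion over $Z^\circ$.
Given $v$, there is then a deformation $f_s$ within $H_x$ with
$\partial_s u_{f_s}(0)|_{s=0} = v$. Its section $J$ has $J(0)=0$, and
$J'(0)=v$ by \eqref{variation}.

Now $q := J/t$ is also a global section of $f^*T(X)$, with $q(0)=v$.
Applying \eqref{variation} to both $J$ and $q$ gives
\[
q = \big(J' - \sigma(u,J)\big) - t\big(q' - \sigma(u,q)\big)
\in T_{u(t)}.
\]
So $\II_{u(0)}(u'(0),v)$ is the class of $q'(0)$. By \eqref{variation}
for $q$, this is the class of $\sigma_x(u(0),v)$.
\end{proof}

\begin{proposition}\label{straight}
Assume that $H^0(Z,T(Z)\otimes\sO(1))=0$. Then for every $x \in M$,
\begin{enumerate}
\item[(a)] $\sigma_x(u,v) \in T_u$ for all tangent pairs $(u,v)$;
\item[(b)] $[u_f(t)] \in Z$ is constant in $t$ for all $f \in H_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $Z^\circ$ so that (C) holds over it. For $u \in \hat Z$ over
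$Z^\circ$, consider the linear equations
\[
\II_u(a,v) = \sigma_x(u,v) \bmod T_u \qquad (v \in T_u)
\]
in the unknown $a \in T_u/\C u$. By Proposition \ref{key}, $u_f'(0)$ is
a solution for any $f \in H_x$ with $u_f(0)=u$. By (C), the solution
$a(u)$ is unique, hence holomorphic in $u$. Rescaling $t$ gives
$a(cu)=c^2a(u)$. Since $T_u/\C u$ is the fiber of $T(Z)\otimes\sO(-1)$,
this makes $a$ a section of $T(Z) \otimes \sO(1)$ over $Z^\circ$.

With respect to a Hermitian norm on $V$, the length of this section at
$[u_f(0)]$ is
\[
|u_f(0) \wedge u_f'(0)| \,/\, |u_f(0)|^3.
\]
This expression is continuous on all of $H_x$ by (B), and invariant
under ${\rm Aut}(\BP^1,0)$. So it is bounded, by (A). By Riemann's
extension theorem $a$ extends to $Z$, and therefore $a=0$.

This proves (a) over $Z^\circ$, hence everywhere. It also gives
$u_f(0) \wedge u_f'(0)=0$ for $f$ over $Z^\circ$. Such $f$ are dense in
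$H_x$ by (A) and (B), so the equality holds for all $f \in H_x$. As
$x \in M$ is arbitrary, translating $t$ gives
$u_f \wedge u_f' \equiv 0$, which is (b).
\end{proof}

\section{Skew-symmetric maps preserving the tangent spaces}

\begin{lemma}\label{24}
Conditions {\rm (2)} and {\rm (4)} imply $(2')$.
\end{lemma}

\begin{proof}
Write $\tau(u,v) = \eta_u(v)u$ on tangent pairs. Then $\eta_u$ is a
linear form on $T_u/\C u$ which depends only on $[u]$. Thus $\eta$ is a
section of $T^*(Z)\otimes\sO(1)$. It vanishes by (4), and then $\tau=0$
by (2).
\end{proof}

\begin{lemma}\label{algebra}
Assume {\rm (1)}, $(2')$ and {\rm (3)}. If
$\sigma \in \Hom(\wedge^2V,V)$ satisfies $\sigma(u,v) \in T_u$ for all
tangent pairs, then there is $\lambda \in V^*$ with
\[
\sigma(v,w) = \lambda(v)w - \lambda(w)v \qquad
\mbox{for all } v,w \in V.
\]
\end{lemma}

\begin{proof}
The endomorphisms of $T_u/\C u$ induced by $\sigma(u,\cdot)$ form a
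section of
\[
{\rm End}(T(Z)) \otimes \sO(1) =
\big(\ad(T(Z)) \otimes \sO(1)\big) \oplus \sO(1).
\]
By (3) and (1), it equals $\lambda \cdot {\rm Id}$ for some
$\lambda \in V^*$. Now apply $(2')$ to
$\tau(v,w) := \sigma(v,w) - \lambda(v)w + \lambda(w)v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.proof}

Take an adapted coframe $\omega$ near a general point $x$. Proposition
\ref{straight}(a) and the two lemmas give $\lambda_y \in V^*$ at each
nearby point $y$. It is holomorphic in $y$, because
$(n-1)\lambda_y(v)$ is the trace of $\sigma_y(v,\cdot)$. Thus
\[
d\omega = \theta \wedge \omega, \qquad
\mbox{where } \theta := \lambda \circ \omega.
\]
Differentiating, we get $d\theta \wedge \omega = 0$. Since $n \geq 3$,
this forces $d\theta=0$. Locally $\theta = dh$, and $e^{-h}\omega$ is
closed. Hence $e^{-h}\omega = d\varphi$ for a biholomorphism $\varphi$
from a neighborhood $U$ of $x$ onto a ball $U' \subset V$.

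By Proposition \ref{straight}(b), the image under $\varphi$ of a branch
in $U$ of a member of $\sK$ has constant direction, belonging to $Z$.
Being a closed analytic curve in $U'$, it is the intersection of $U'$
with an affine line. Conversely, the line through $\varphi(y)$ with
direction $z \in Z$ arises from a branch through $y$ with direction
$\omega_y^{-1}(z) \in \sC_y$. So $\varphi$ is an equivalence with the
flat model. \qed

\section{Proof of Theorem \ref{counter}}

This section is independent of the proof of Theorem \ref{main}. Let $W$
be a vector space of dimension $m=3$ or $4$, and let
$Y=\{F=0\} \subset \BP W$ be a non-singular sextic. Put $V=\Sym^2W$ and
$Z = \{[y^2] : [y] \in Y\}$, so that $\sO_Z(1) = \sO_Y(2)$. The tangent
pairs are $(y^2,yz)$ with $[y] \in Y$ and $dF_y(z)=0$.

\begin{proposition}
The variety $Z$ satisfies {\rm (1)--(3)}.
\end{proposition}

\begin{proof}
Condition (1) holds because the restriction
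$H^0(\BP W,\sO(2)) \to H^0(Y,\sO_Y(2))$ is bijective.

For (2), let $b$ be a skew form on $V$ vanishing on all tangent pairs.
For $[y] \in Y$, the linear form $z \mapsto b(y^2,yz)$ is a multiple of
$dF_y$. The ratio is a section of $\sO_Y(3-5)$, so it is zero. A cubic
vanishing on $Y$ is zero, and hence $b(y^2,yz)=0$ for all $y,z \in W$.
Differentiating in $y$ in the direction $z$ gives $b(y^2,z^2)=0$. Thus
$b=0$.

For (3) with $m=3$, we have $T(Z) \otimes \sO_Z(1) = \sO_Y(-1)$ and
$\ad(T(Z))=0$. With $m=4$, we have $\sO_Z(1)=K_Y$, so the two bundles in
(3) are $T^*(Y)$ and $\Sym^2T^*(Y)$. By \cite{Sa}, a non-singular
surface $Y \subset \BP^3$ has $H^0(Y,\Sym^kT^*(Y))=0$ for all
$k \geq 1$.
\end{proof}

Embed $W$ as a {\em non-isotropic} subspace in a symplectic vector space
$(E,\langle\,,\rangle)$ of dimension $2m$. Let $S$ be the Lagrangian
Grassmannian of $E$ in its Pl\"ucker embedding. Identify
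$\mathfrak{sp}(E)$ with $\Sym^2E$, letting $y^2$ act by
$e \mapsto \langle y,e\rangle y$. Then
\begin{equation}\label{bracket}
[y^2,z^2] = 2\langle y,z\rangle\, yz,
\end{equation}
so $V$ is a Lie subalgebra. Its elements define vector fields on $S$,
whose values at $L \in S$ are given by the projection
$V \to \Sym^2(E/L) = T_L(S)$. This projection is an isomorphism on
\[
M := \{L \in S : L \cap W = 0\},
\]
the complement of a hyperplane section of $S$. Its inverse is a
$V$-valued 1-form $\omega$ on $M$.

\begin{proposition}
There are a projective manifold $X$, containing $M$ as a Zariski open
subset, and a family $\sK$ of minimal rational curves on $X$ such that
$\omega_L(\sC_L)=Z$ for all $L \in M$.
\end{proposition}

\begin{proof}
Put
\[
S^\circ = \{L \in S: \dim(L \cap W) \leq 1\}, \qquad
B = \{L \in S^\circ : \BP L \cap Y \neq \emptyset\}.
\]
The incidence variety $\{([y],L) \in Y \times S : y \in L\}$ is smooth
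over $Y$ and proper over $S$. Its fiber over a point of $S^\circ$ is
empty or a reduced point. So $B$ is a closed submanifold of $S^\circ$,
and a dimension count shows that it has codimension 2. By resolution of
singularities, there is a projective manifold $X$ with a birational
morphism to $S$ which over $S^\circ$ is the blow-up of $B$. Let
$D \subset X$ be the closure of the exceptional divisor of that blow-up.

The lines of $S$ through $L$ are the pencils $\{L' : L' \supset H\}$,
with $H \subset L$ a hyperplane. For $L \in M$ we have $W \cong L^*$, so
$H = L \cap y^\perp$ for a unique $[y] \in \BP W$. Call the line
$\ell_{L,y}$. Its direction at $L$ is $\omega_L^{-1}(y^2)$, because the
flow of $y^2$ fixes $H$. If $L' \in \ell_{L,y}$ contains a non-zero
$w \in W$, then $H \subset w^\perp$, so $[w]=[y]$ and $L' = H+\C y$.
Hence $\ell_{L,y}$ lies in $S^\circ$, and it meets $B$ exactly when
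$[y] \in Y$.

The lines $\ell_{L,y}$ with $[y] \in Y$ form a $\BP^1$-bundle over
$M \times Y$, with a section $\Sigma$ given by $H + \C y$. The
hyperplane section $S \setminus M$ contains $B$ and pulls back to the
reduced divisor $\Sigma$, while $\Sigma$ maps into $B$. So the
scheme-theoretic inverse image of $B$ is the Cartier divisor $\Sigma$.
Therefore the whole family lifts to $X$, and the lifted curves have
degree 1 on both $\sO_S(1)$ and $D$.

Let $\sK$ be a component of the space of rational curves on $X$
containing this irreducible family. All its members have the same two
degrees. A member through $L \in M$ is thus the proper transform of a
line meeting $B$, that is, of some $\ell_{L,y}$ with $[y] \in Y$. So the
members through $L$ are parametrized by the projective variety $Y$, and
$\omega_L(\sC_L)=Z$.
\end{proof}

To finish the proof of Theorem \ref{counter}, suppose that $\sK$ is
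somewhere equivalent to the flat model. Then on some connected open
subset of $M$ there is an open embedding $\varphi$ into $V$ with
$d\varphi = g\,\omega$, where the function $g$ takes values in the
stabilizer of $Z$ in ${\rm GL}(V)$. Since $Z$ is non-degenerate and
$H^0(Z,T(Z))=0$ by (3), the identity component of this group consists of
scalars. After composing $\varphi$ with a linear map, we may assume that
$g$ is scalar. Then $d\omega = -g^{-1}dg \wedge \omega$, so that
\[
\sigma(v,w) \in \C v + \C w \qquad \mbox{for all } v,w \in V.
\]
On the other hand, $\omega$ is constant on the vector fields coming from
$V$, so $\sigma$ is the Lie bracket of $V$ up to sign. Choose
$y,z \in W$ with $\langle y,z\rangle \neq 0$. By \eqref{bracket}, we get
$yz \in \C y^2 + \C z^2$, which is impossible as $y$ and $z$ are
linearly independent. \qed

\begin{remark}
Polarizing \eqref{bracket} gives $[y^2,yz] = \langle y,z\rangle y^2$.
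Thus the Lie bracket of $V$ is itself a non-zero $\tau$ violating
$(2')$.
\end{remark}

\end{document}
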